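# Long memory and sojourn times of Gaussian queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary workload $Q$ of a fluid queue whose input is a Gaussian process with stationary increments and regularly varying variance function $\sigma^2$. We prove that $Q$ is long-range dependent if and only if the input is. Its covariance is asymptotic to an identified multiple of $(\sigma^2)''$ whenever that function varies regularly. This answers the question of Dębicki and Mandjes on the correlation structure of Gaussian queues. We then find the limit law of the time that $Q$ spends above a level $u$ during $[0,T]$, with no upper restriction on the growth of $T$. As the horizon increases, a single excursion gives way to a compound Poisson process, then to Brownian motion and, under long memory, to fractional Brownian motion. We apply the results to i) fractional Brownian input and ii) integrated stationary input.

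## 1. Introduction & First Result

Let $X(t),t\in\mathbb R$, be a centered Gaussian process with stationary increments, continuous paths, $X(0)=0$ and variance function $\sigma^2$. For a service rate $c>0$ put
$$Q(t)=\sup_{s\ge t}\big(X(s)-X(t)-c(s-t)\big).$$
Up to time reversal, $Q$ is the stationary workload of a fluid queue fed by $X$. When $X$ is a fractional Brownian motion (fBm) $B_\alpha$, with $\sigma^2(t)=|t|^\alpha$, this is the storage model of Norros [23]. The overflow probability
$$p(u)=\mathbb P\{Q(0)>u\}$$
is well understood as $u\to\infty$ [13, 16], and so is the supremum of $Q$ over an interval [11, 17, 25, 27]. Our subject is the sojourn time
$$L_u(T)=\int_0^T\mathbb I(Q(t)>u)\,dt.$$

Dębicki, Hashorva, Liu and Michna [9, Prop. 3.4] found the limit law of $L_u(T)$, given that it is positive, for fBm input and horizons so short that an overflow is unlikely. Only one excursion matters in that regime. Over the longer horizons needed to observe or estimate $p(u)$, one must know how distant excursions interact. This leads to the covariance
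$$\rho(t)=\mathrm{Cov}(Q(0),Q(t)).$$

The function $\rho$ is explicit for Brownian input [1]. For other Gaussian inputs there are logarithmic asymptotics of joint tails [8, 15] and, for fBm, of the distance to stationarity [20]. The decay of $\rho$ is the first of the three open problems of Dębicki and Mandjes [12]. The main question is whether $Q$ inherits the long-range dependence of $X$. For fBm the expected order is $t^{\alpha-2}$; we know of no earlier proof.

We assume throughout the following conditions, which are essentially those of [11].

**A1)** $\sigma^2$ is regularly varying at infinity with index $\alpha\in(0,2)$. For some $t_0>0$ it is twice continuously differentiable on $[t_0,\infty)$, and $\gamma=\frac12(\sigma^2)''$ is monotone there.

**A2)** $\sigma^2$ is regularly varying at zero with index $\alpha_0\in(0,2]$.

The function $\gamma$ is the covariance of the input rate, in the sense that for $s,s'\ge0$ and $t\ge s+t_0$
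$$\mathrm{Cov}\big(X(s),X(t+s')-X(t)\big)=\int_0^s\!\!\int_0^{s'}\gamma(t+y-x)\,dy\,dx.\tag{1.1}$$
The monotone density theorem [6], applied twice, gives
$$\frac{t(\sigma^2)'(t)}{\sigma^2(t)}\to\alpha,\qquad \frac{t^2\gamma(t)}{\sigma^2(t)}\to\frac{\alpha(\alpha-1)}2.\tag{1.2}$$
Thus $\gamma$ has constant sign on $[t_0,\infty)$ and $|\gamma|$ decreases to zero. The limit
$$K=\lim_{t\to\infty}\sigma^2(t)/t=\lim_{t\to\infty}(\sigma^2)'(t)\in[0,\infty]$$
exists. The input is long-range dependent, meaning that $\gamma$ is not integrable, exactly when $K=\infty$.

Let $\tau$ be the a.s. unique maximiser of $X(s)-cs$ over $s\ge0$, and let
$$a(u)=-\frac{\partial}{\partial c}\,\mathbb P\{Q(0)>u\},\qquad u>0.$$
Lemma 4.3 shows that $a(u)$ exists and is positive.

**Theorem 1.1.**

*i) The function $\rho$ is integrable if and only if $K<\infty$.*

*ii) Suppose that $|\gamma|$ is regularly varying at infinity, which is always so for $\alpha\neq1$. Then, as $t\to\infty$,*
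$$\rho(t)\sim(\mathbb E\tau)^2\,\gamma(t),$$
*and for all $u_1,u_2>0$*
$$\mathbb P\{Q(0)>u_1,\,Q(t)>u_2\}-p(u_1)p(u_2)\sim a(u_1)a(u_2)\,\gamma(t).$$

*iii) Let $K<\infty$ and $\lambda_*=c^2/(2K)\in(0,\infty]$. If $\gamma(t+x)/\gamma(t)\to e^{-\lambda x}$ for all $x$ and some $\lambda\in[0,\lambda_*)$, then*
$$\rho(t)\sim\mathbb E\Big\{\int_0^\tau e^{\lambda x}dx\Big\}\,\mathbb E\Big\{\int_0^\tau e^{-\lambda x}dx\Big\}\,\gamma(t).$$
*If instead $\gamma(t)=O(e^{-\lambda t})$ for every $\lambda<\lambda_*$, then the same is true of $\rho$.*

The last assertion is only an upper bound. Its rate $\lambda_*$ is attained by Brownian input [1].

The idea behind ii) is that a distant fluctuation of the input acts on the queue like a small change of the service rate. We make this precise uniformly in the level. The outcome is our second main result, Theorem 2.1, which describes $L_u(T)$ on all long horizons.

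Several ingredients have known origins. Gaussian interpolation formulas for maxima and excursion events appear in [3, 7, 24]. Inequality (4.6) is a Gaussian form of Newman's inequality [22]. Size-biasing of sojourn times is Berman's method [5], and reduction to a linear term under long memory goes back to Taqqu [26]. Berman [4] treated rising levels for strongly dependent stationary Gaussian processes. A level-dependent change between short-memory and long-memory behaviour was found for stochastic volatility models in [19].

The paper is organised as follows. Section 2 introduces the constants and states the limit theorems for $L_u(T)$. Section 3 gives examples. Section 4 lists the lemmas, Section 5 proves the main results, and Section 6 proves the lemmas.

## 2. Berman-type constants and limit laws

Let $t_u$ minimise $(u+cs)/\sigma(s)$ over $s>0$, and set
$$m=m(u)=\frac{u+ct_u}{\sigma(t_u)},\qquad\theta=\theta(u)=\frac{u+ct_u}{\sigma^2(t_u)},\qquad\tau^*=\frac{\alpha}{c(2-\alpha)}.$$
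As $u\to\infty$, regular variation and the first-order condition at $t_u$ give
$$t_u\sim\tau^*u,\qquad m\asymp\frac u{\sigma(u)},\qquad\theta=\frac{2c}{(\sigma^2)'(t_u)}\asymp\frac{m^2}u;\tag{2.1}$$
see the proof of Lemma 4.2. Define a time scale $v=v(u)$ and a process $\zeta$ as follows.

- If $K=\infty$, let $v$ solve $\theta^2\sigma^2(v)=2$ and put $\zeta=\sqrt2B_\alpha$.
- If $K=0$, let $v$ solve the same equation and put $\zeta=\sqrt2B_{\alpha_0}$.
- If $0<K<\infty$, put $v=1$ and $\zeta=(2c/K)X$.

In each case $\theta^2\sigma^2(vs)\to\sigma_\zeta^2(s):=\mathrm{Var}\,\zeta(s)$. Let $W=\zeta-\sigma_\zeta^2/2$, and let $\mathcal E$ be an independent unit exponential variable. Write $\Phi$ for the standard normal distribution function and $\Psi=1-\Phi$. Define
$$\Xi=\int_{\mathbb R}\mathbb I(\mathcal E+W(s)>0)\,ds,\qquad\mathcal B(x)=\mathbb E\Big\{\frac{\mathbb I(\Xi>x)}{\Xi}\Big\},\qquad\kappa=\mathbb E\,\Xi=2\int_{\mathbb R}\Psi\Big(\frac{\sigma_\zeta(s)}2\Big)ds.$$
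We have $0<\Xi<\infty$ a.s. Given $W$, the variable $\Xi$ is strictly increasing in $\mathcal E$, so it has no atoms. The function $\mathcal B$ is the Berman function of $\zeta$, and $\mathcal B(0)<\infty$ is its Pickands constant [5, 10]. For $\zeta=\sqrt2B_\alpha$ it is the function $\mathcal B_\alpha$ of [9].

We abbreviate $p=p(u)$ and $a=a(u)$. Lemma 4.3 shows that
$$a(u)\sim\frac\alpha c\,p(u)\log\frac1{p(u)},\qquad u\to\infty.$$
Put
$$N=\frac{Tp}{v},\qquad D^2(T)=\kappa\,pv\,T+a^2\sigma^2(T).$$
Processes below are indexed by $s\in[0,1]$, and $\Rightarrow$ denotes convergence of finite-dimensional distributions.

**Theorem 2.1.** *Let $u\to\infty$ and let $T=T_u$ satisfy $T/v\to\infty$.*

*i) If $N\to0$, then $\mathbb P\{L_u(T)>vx\}\sim N\mathcal B(x)$ for every $x>0$.*

*ii) If $N\to\nu\in(0,\infty)$, then $L_u(sT)/v\Rightarrow Z(s)$, where $Z$ is the compound Poisson process whose jumps larger than $x$ occur at rate $\nu\mathcal B(x)$.*

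*iii) If $N\to\infty$, then $\mathrm{Var}\,L_u(T)\sim D^2(T)$ and $(L_u(T)-Tp)/D(T)$ is asymptotically standard normal. If moreover $a^2\sigma^2(T)/D^2(T)\to w\in[0,1]$, then*
$$\frac{L_u(sT)-sTp}{D(T)}\Rightarrow\sqrt{1-w}\,B(s)+\sqrt w\,B_\alpha(s),$$
*where $B$ is a standard Brownian motion independent of $B_\alpha$.*

In iii) the level may grow arbitrarily slowly with $T$. Fixed levels are covered by the next result.

**Theorem 2.2.** *Let $u>0$ be fixed and $T\to\infty$.*

*i) If $K=\infty$, then $\mathbb E\{(L_u(T)-Tp-aX(T))^2\}=o(\sigma^2(T))$. In particular,*
$$\frac{L_u(sT)-sTp}{\sigma(T)}\Rightarrow a(u)B_\alpha(s).$$

*ii) If $K<\infty$, then*
$$\varsigma^2(u)=\int_{\mathbb R}\big(\mathbb P\{Q(0)>u,Q(t)>u\}-p^2\big)\,dt$$
*converges absolutely, and $(L_u(sT)-sTp)/\sqrt T\Rightarrow\varsigma(u)B(s)$. Moreover $\varsigma^2(u)\ge Ka^2(u)$, and $\varsigma^2(u)\sim\kappa pv$ as $u\to\infty$.*

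When $K=0$, this establishes $\varsigma(u)>0$ only for large $u$.

## 3. Illustrating examples

### 3.1. Fractional Brownian input

Let $X=B_\alpha$ with $\alpha\ne1$, and put $A=(1+c\tau^*)(\tau^*)^{-\alpha/2}$. Then $m=Au^{1-\alpha/2}$ and
$$v(u)=\Big(\frac{\sqrt2(\tau^*)^\alpha}{1+c\tau^*}\Big)^{2/\alpha}u^{2(\alpha-1)/\alpha},\qquad\kappa=\frac{2^{1+2/\alpha}}{\sqrt\pi}\,\Gamma\Big(\frac1\alpha+\frac12\Big).$$
The maximum of $Q$ on $[0,T]$ grows like $u_T^*=(2A^{-2}\log T)^{1/(2-\alpha)}$; see [17, 27].

**Proposition 3.1.** *i) As $t\to\infty$,*
$$\rho(t)\sim\frac{\alpha^3(\alpha-1)}{2c^2(2-\alpha)^2}\,\big(\mathbb EQ(0)\big)^2\,t^{\alpha-2}.$$

*ii) Let $\alpha>1$ and $u=yu_T^*$ with $0<y<1$. Put $y_\alpha=(\alpha-1)^{1/(2-\alpha)}$. As $T\to\infty$, the standardised sojourn process converges to $B_\alpha$ if $y<y_\alpha$, and to Brownian motion if $y>y_\alpha$.*

For $\alpha<1$ the workload is therefore negatively correlated at large lags. For $\alpha>1$ we have $y_\alpha<1/e$. So, whatever the Hurst index, long memory does not affect the limit at levels above the fraction $1/e$ of the maximal workload.

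### 3.2. Integrated stationary input

Let $X(t)=\int_0^tV(s)\,ds$, where $V$ is a centered stationary Gaussian process with continuous covariance. This covariance is $\gamma$, and A2 holds with $\alpha_0=2$.

If $\gamma(t)=(1+t^2)^{-\delta/2}$ with $\delta>0$, then $\rho(t)\sim(\mathbb E\tau)^2t^{-\delta}$.

For the Ornstein–Uhlenbeck rate, $\gamma(t)=e^{-\lambda|t|}$, we have $\lambda_*=c^2\lambda/4$. Hence for $c>2$
$$\rho(t)\sim\lambda^{-2}\,\mathbb E\{e^{\lambda\tau}-1\}\,\mathbb E\{1-e^{-\lambda\tau}\}\,e^{-\lambda t}.$$
For $c\le2$ we get $\limsup t^{-1}\log|\rho(t)|\le-c^2\lambda/4$.

## 4. Auxiliary lemmas

The letter $C$ denotes positive constants that may change from line to line. We write $\omega$ for any function of $u$ that is $O(u^{-n})$ for every $n$. Fix $\beta\in(\max(\alpha,1),2)$ and $\beta_0\in(0,\min(\alpha,\alpha_0))$.

Besides Slepian's inequality and Dudley's bound [2], we use the following standard facts.

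- **Borell's inequality.** If a centered Gaussian process has variances at most $s^2$ and its supremum has median $\mu$, then the supremum exceeds $\mu+sz$ with probability at most $\Psi(z)$, for $z\ge0$.
- **Ehrhard's inequality [14].** For any interval $E$, the function $\Phi^{-1}(\mathbb P\{X(s)\le y+cs\text{ for all }s\in E\})$ is concave in $(y,c)$.
- **Cameron–Martin formula.** If $(X,Z)$ is centered Gaussian and $h(s)=\mathrm{Cov}(X(s),Z)$, then $\mathbb E\{e^ZH(X)\}=e^{\mathrm{Var}Z/2}\,\mathbb EH(X+h)$ for measurable $H\ge0$.
- **Nelson's inequality [21].** If $g$ has coefficients $g_n$ in the orthonormal Hermite basis, then $\sum_nz^ng_n^2\le\|g\|_{1+z}^2$ for $z\in[0,1]$, with the norm taken under the standard normal law.

The function $\sigma$ is continuous, subadditive and unbounded, so it vanishes only at zero. Potter's bounds [6] and subadditivity give
$$\frac{\sigma^2(s)}{\sigma^2(t)}\le C\Big(\frac st\Big)^{\beta_0}\ \ (0<s\le t),\qquad\frac{\sigma^2(s)}{\sigma^2(t)}\ge\frac1C\Big(\frac st\Big)^{\beta}\ \ (1\le s\le t),\qquad\sigma(s)\ge\frac sC\ \ (0<s\le1).\tag{4.1}$$
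In particular $u^{-C}\le v=o(u)$ and $u^{1-\beta/2}/C\le m=o(u)$. By the inequalities of Dudley and Borell,
$$\mathbb P\Big\{\sup_{|s|\le t}|X(s)|>y\Big\}\le Ce^{-y^2/(C\sigma^2(t))}.\tag{4.2}$$
Summing over dyadic intervals, we get for $x\ge1$
$$\mathbb P\{\tau>x\}\le\mathbb P\Big\{\sup_{s\ge x}\big(X(s)-cs/2\big)\ge0\Big\}\le Ce^{-x^2/(C\sigma^2(x))}\le Ce^{-x^{2-\beta}/C}.\tag{4.3}$$
So $\tau$ and $Q(0)$ have moments of all orders.

For $R\in(0,\infty]$ let
$$Q_R(t)=\sup_{0\le s\le R}\big(X(t+s)-X(t)-cs\big).$$
Since $\sigma>0$ off zero, the maximiser $\tau_R(t)$ is a.s. unique for each $t$ [18, Lemma 2.6]. Clearly $\tau_R(0)\le\tau$.

For $y>0$, the process $X(s)/(y+cs)$ is a centered Gaussian element of $C_0[0,\infty)$, so its law charges the unit ball. Hence $0<\mathbb P\{Q_R(0)\le y\}<1$. By Ehrhard's inequality this probability is continuous in $y>0$ and has finite one-sided derivatives in $c$.

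The first lemma compares dependent blocks with independent ones. Let $R<\infty$, and let $\mu_1,\dots,\mu_n$ be finite measures carried by intervals $[x_j,y_j]$. Assume that the intervals $I_j=[x_j,y_j+R]$ are at mutual distance at least $t_0$. Under $\mathbb P_r$, $r\in[0,1]$, the input on $I_j$ is replaced by $\sqrt rX+\sqrt{1-r}X_j$, where the $X_j$ are independent copies of $X$. This preserves the law of each block and multiplies covariances between blocks by $r$. For a nondecreasing function $f$ and $j\ne l$ put
$$\xi_j=\int f(Q_R(t))\,\mu_j(dt),$$
$$G_{jl}=\iint f'(Q_R(s))f'(Q_R(t))\int_0^{\tau_R(s)}\!\!\!\int_0^{\tau_R(t)}\gamma(|t+y-s-x|)\,dy\,dx\,\mu_j(ds)\mu_l(dt).$$

**Lemma 4.1.** *Let $f$ be continuous and piecewise linear, with finitely many corners, all in $(0,\infty)$. Let $S=\sum_j\lambda_j\xi_j$ with real $\lambda_j$. Then*
$$\mathrm{Cov}_r(\xi_j,\xi_l)=\int_0^r\mathbb E_zG_{jl}\,dz,\tag{4.4}$$
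$$\mathbb E_re^{iS}=\mathbb E_0e^{iS}-\frac12\int_0^r\mathbb E_z\Big\{e^{iS}\sum_{j\ne l}\lambda_j\lambda_lG_{jl}\Big\}dz.\tag{4.5}$$
*For such $f$, and also for $f=\mathbb I(\cdot>y)$ with $y>0$, the covariance $\mathrm{Cov}_r(\xi_j,\xi_l)$ has the sign of $\gamma$, its modulus is nondecreasing in $r$, and*
$$|\mathbb E_1e^{iS}-\mathbb E_0e^{iS}|\le\frac12\max_j\lambda_j^2\,\Big|\sum_{j\ne l}\mathrm{Cov}(\xi_j,\xi_l)\Big|.\tag{4.6}$$

The next lemma describes one high excursion. Put
$$\varepsilon=\frac{\log u}m,\qquad J=[t_u-\varepsilon u,\,t_u+\varepsilon u],\qquad u^+=u+\frac1{u\theta}.$$

**Lemma 4.2.** *Let $u\to\infty$.*

*i) We have $\log p\sim-m^2/2$. Uniformly in $R\in[2t_u,\infty]$,*
$$\mathbb P\{Q_R(0)>u\}\sim p,\qquad\mathbb P\{u<Q_R(0)\le u^+\}\sim p/u,\qquad\mathbb P\{Q_R(0)>u,\ \tau_R(0)\notin J\}\le p\,\omega.$$

*ii) For all $s\ge0$, $\ \mathbb P\{Q(0)>u,\,Q(vs)>u\}\le Cp\,(e^{-s^{\beta_0}/C}+\omega)$.*

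*iii) Given $Q(0)>u$, the finite-dimensional distributions of $\theta(Q(vs)-u)$, $s\in\mathbb R$, converge to those of $\mathcal E+W(s)$.*

**Lemma 4.3.** *For every $u>0$, $a(u)$ exists and lies in $(0,\infty)$. Let $Z_R$ be centered and jointly Gaussian with $X$, and suppose that $\mathrm{Cov}(X(s),Z_R)/s\to1$ uniformly in $s\in(0,R]$ as $R\to\infty$.*

*i) For fixed $u>0$, $\ \mathbb E\{Z_R\,\mathbb I(Q_R(0)>u)\}\to a(u)$ as $R\to\infty$.*

*ii) As $u\to\infty$, uniformly in $2t_u\le R'\le R<\infty$ and $y\in[u,u^+]$,*
$$\mathbb E\{Z_R\,\mathbb I(Q_{R'}(0)>y)\}\sim a(u)\sim\frac{\alpha}{2c}m^2p\sim\theta t_up.$$

Call $F(t)=f(Q_R(t))$ *admissible* if $R\in[2t_u,\infty]$ and $f$ is a mixture of the functions $\mathbb I(\cdot>y)$, $y\in[u,u^+]$. Put $\eta=(2-\beta)/10$. In the next lemma $t^*$ denotes some point with $|t^*-t|\le t^\eta$.

**Lemma 4.4.** *i) For fixed $u_1,u_2>0$ and every $n$, as $t\to\infty$,*
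$$\mathrm{Cov}\big(\mathbb I(Q(0)>u_1),\mathbb I(Q(t)>u_2)\big)=\big(a(u_1)a(u_2)+o(1)\big)\gamma(t^*)+O(t^{-n}).$$

*ii) There is $k>1$ such that, as $u\to\infty$, uniformly in $t\ge u^k$ and in admissible $F_1,F_2$,*
$$\mathrm{Cov}(F_1(0),F_2(t))=(1+o(1))\,a^2\gamma(t^*)+O(p^2t^{-2})=O(p^2).$$

If $K=\infty$, then $\gamma$ is positive and decreasing, so $\gamma(t^*)$ lies between $\gamma(t+t^\eta)$ and $\gamma(t-t^\eta)$. In this case a change of variables and (1.2) give, as $x\to\infty$ and uniformly in $t\ge x$,
$$\int_x^t\gamma(s\pm s^\eta)\,ds=\big(\tfrac12+o(1)\big)(\sigma^2)'(t)+O(x).\tag{4.7}$$

**Lemma 4.5.** *Let $u\to\infty$.*

*i) Uniformly in $T\ge u^2$ and in admissible $F_1,F_2$,*
$$\mathrm{Cov}\Big(\int_0^TF_1,\int_0^TF_2\Big)\sim D^2(T),\qquad T\int_0^T|\mathrm{Cov}(F_1(0),F_2(t))|\,dt\le CD^2(T).$$

*ii) If $T/v\to\infty$ and $N\to0$, then the size-biased law of $L_u(T)/v$ converges weakly to the law of $\Xi$, and its mean converges to $\kappa$. In particular, these laws are uniformly integrable.*

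## 5. Proofs

### 5.1. Proof of Theorem 1.1

Write $\pi(x)=\mathbb P\{\tau>x\}$, let $R=t-t_0$ and fix $q\in(0,1)$. We have $Q(0)=Q_R(0)$ unless $\tau>R$, and $Q(0)$ has all moments. Hölder's inequality and (4.4), with $f(y)=y$ and unit masses at $0$ and $t$, therefore give
$$\rho(t)=\int_0^R\!\!\int_0^R\Pi_t(x,y)\,\gamma(t+y-x)\,dy\,dx+O(\pi(R)^q),\tag{5.1}$$
where
$$\Pi_t(x,y)=\int_0^1\mathbb P_r\{\tau_R(0)>x,\ \tau_R(t)>y\}\,dr\le\pi(x)^q\pi(y)^{1-q}.$$

Fix $n$ and $r$. By (1.1), the increment processes on $[0,n]$ and on $[t,t+n]$ converge jointly in law to independent copies as $t\to\infty$. The location of the maximum is continuous at every path with a unique maximiser. Also $\tau_R(0)=\tau_n(0)$ outside an event of probability $\pi(n)$, and likewise at $t$. Hence $\Pi_t(x,y)\to\pi(x)\pi(y)$ for almost all $(x,y)$.

*Part i).* If $\gamma$ is integrable, then so is $\rho$, by (5.1), (4.3) and Fubini's theorem. Conversely, the integrand in (5.1) has constant sign, and $\int_0^1\pi>0$. Restricting the integral to $x,y\le1$ gives
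$$|\rho(t)|\ge|\gamma(t+1)|/C-C\pi(R)^q$$
for large $t$. So integrability of $\rho$ implies that of $\gamma$.

*Part ii).* By monotonicity and Potter's bounds, $\gamma(t+y-x)/\gamma(t)\le C(1+x)^C$ for $x\le R$. This ratio tends to one, and $\pi(R)^q=o(|\gamma(t)|)$. Dominated convergence in (5.1) gives $\rho(t)/\gamma(t)\to(\int_0^\infty\pi)^2=(\mathbb E\tau)^2$. The second assertion follows from Lemma 4.4 i).

*Part iii).* Apply Borell's inequality on the intervals $[j,j+1]$, $j\ge x-1$, and use $\sigma^2(j)=(K+o(1))j$. This gives $\pi(x)=O(e^{-\lambda''x})$ for every $\lambda''<\lambda_*$. Choose $\lambda<\lambda'<q\lambda''$. Then
$$\frac{\gamma(t+y-x)}{\gamma(t)}\le Ce^{\lambda'x}\quad(x\le R),\qquad\pi(R)^q=o(|\gamma(t)|).$$
Dominated convergence yields $\rho(t)/\gamma(t)\to\iint\pi(x)\pi(y)e^{\lambda(x-y)}\,dx\,dy$, as claimed. For the last assertion, insert $|\gamma(t+y-x)|\le Ce^{-\lambda'(t-x)}$ into (5.1). $\square$

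### 5.2. Proof of Theorem 2.1

Part i) follows by integrating the bounded function $y\mapsto\mathbb I(y>x)/y$ against the laws in Lemma 4.5 ii). The variance formula in iii) is Lemma 4.5 i).

For the remaining assertions write $D=D(T)$. Passing to subsequences, we may assume that $a^2\sigma^2(T)/D^2\to w$. Since $p$ decays faster than any power of $u$, while $a\le u^2p$, $v\ge u^{-C}$ and $\beta<2$, we have
$$a^2\sigma^2(t)/t=o(pv)\quad\text{uniformly in }1\le t\le u^4/p.\tag{5.2}$$
Thus $w=0$ in case ii). If $w>0$, then $T>u^4/p$ and $K=\infty$.

**Reduction to blocks.** Let $R=2t_u$. Let $f$ equal $0$ below $u$ and $1$ above $u^+$, and be linear in between. Put
$$F=f(Q_R),\qquad b=u^2+R+t_0,\qquad\xi_j=\int_{jb}^{jb+u^2}F(t)\,dt.$$
Join consecutive periods $[jb,(j+1)b)$ into groups of length $\ell$, where $\ell=b$ if $w=0$ and $\ell=b\lceil u^3/(bp)\rceil$ if $w>0$. We keep the first $n=\lfloor T/\ell\rfloor$ groups. In both cases $n\to\infty$.

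Fix a step function $\lambda$ on $[0,1]$. Let $\lambda_j$ be the value of $\lambda(\cdot/T)$ at the left end of the group containing block $j$, and set
$$\mathcal L=\int_0^T\lambda(t/T)\,\mathbb I(Q(t)>u)\,dt,\qquad S=\sum_j\lambda_j\xi_j.$$
We pass from $\mathcal L$ to $S$ by replacing the indicator with $F$, and then changing the weight on a set of measure $o(T)$. The two assertions of Lemma 4.5 i) control the variances of these two changes, and Lemma 4.2 i) controls their means. Thus
$$\mathrm{Var}(\mathcal L-S)=o(D^2),\qquad\mathbb E|\mathcal L-S|=o(Tp).\tag{5.3}$$
By Lemma 4.5 i) and (5.2), $\mathrm{Var}\,\xi_j\sim\kappa pvu^2$. Taking $\lambda\equiv1$ in (5.3), we conclude that
$$\sum_{j\ne l}\mathrm{Cov}(\xi_j,\xi_l)=a^2\sigma^2(T)+o(D^2).\tag{5.4}$$

**Case ii).** Here $D\asymp v\asymp Tp$ and $w=0$. By (4.6) and (5.4), $\mathbb Ee^{iS/v}=\prod_j\mathbb Ee^{i\lambda_j\xi_j/v}+o(1)$. Apply Lemma 4.5 ii) with horizon $u^2$. Since $\mathbb E|L_u(u^2)-\xi_0|=o(u^2p)$, we get
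$$\mathbb Ee^{i\lambda_j\xi_j/v}=1+\frac{u^2p}v\Big(\mathbb E\Big\{\frac{e^{i\lambda_j\Xi}-1}\Xi\Big\}+o(1)\Big).$$
There are $(1+o(1))T/u^2$ blocks. Together with (5.3), this gives
$$\mathbb Ee^{i\mathcal L/v}\to\exp\Big(\nu\int_0^1\mathbb E\Big\{\frac{e^{i\lambda(s)\Xi}-1}\Xi\Big\}ds\Big),$$
which proves ii).

**Case iii), independent blocks.** Put $\phi(r)=\mathbb E_re^{i(S-\mathbb ES)/D}$. Stationarity and Lemma 4.5 i) show that the covariances of the standardised sojourn process converge to those of the stated limit. By (5.3) it therefore suffices to prove
$$\phi(1)=\exp\Big(-\frac{\mathrm{Var}_1S}{2D^2}\Big)+o(1).\tag{5.5}$$
We have $D/v\to\infty$, $\mathbb E\xi_0=o(v)$ and $0\le\xi_0\le L_u(u^2)$. The uniform integrability in Lemma 4.5 ii) gives $\mathbb E\{\xi_0^2\,\mathbb I(\xi_0>\delta D)\}=o(pvu^2)$ for each $\delta>0$. This is Lindeberg's condition, so
$$\phi(0)=\exp\Big(-\frac{\mathrm{Var}_0S}{2D^2}\Big)+o(1).\tag{5.6}$$
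If $w=0$, then (5.5) follows from (5.6), (4.6) and (5.4).

**Case iii), $w>0$.** Now $\gamma$ is positive and decreasing. We show that the sum in (4.5) is asymptotically deterministic.

For a group $I\in\{1,\dots,n\}$, let $E_I$ be the union of its intervals $[jb,jb+u^2]$. Then $|E_I|\sim\ell$. Put
$$U_I=\int_{E_I}f'(Q_R(t))\,\tau_R(t)\,dt.$$
Since $f'=u\theta$ on $(u,u^+)$,
$$U_I\ge u\theta(t_u-\varepsilon u)\int_{E_I}\Big(\mathbb I(Q_R>u)-\mathbb I(Q_R>u^+)-\mathbb I(Q_R>u,\tau_R\notin J)\Big)dt.$$
By Lemma 4.2 i), the integral of the first two terms has mean $(1+o(1))\ell p/u$, and the integral of the last indicator has mean at most $\ell p\omega$. By Lemma 4.1, the variance of the integral of each of the first two indicators is largest at $r=1$. By Lemma 4.5 i) and (5.2), it is at most $Cpv\ell=o((\ell p/u)^2)$. Since $\theta t_up\sim a$, the inequalities of Chebyshev and Markov give, for every $\delta>0$,
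$$\sup_{I,r}\mathbb P_r\{U_I<(1-\delta)a\ell\}\to0.\tag{5.7}$$

Let $H_{II'}$ be the sum of $G_{jl}$ over distinct blocks $j$ in group $I$ and $l$ in group $I'$. Put $g_{II}=0$ and
$$g_{II'}=a^2\ell^2\,\gamma\big((|I-I'|+1)\ell\big),\qquad I\ne I'.$$
Monotonicity of $\gamma$ gives $H_{II'}\ge g_{II'}U_IU_{I'}/(a\ell)^2$. So (5.7) implies $\mathbb E_r(g_{II'}-H_{II'})_+\le o(1)\,g_{II'}$, uniformly in $I,I',r$. Moreover, by (5.2),
$$\sum_{I,I'}g_{II'}\ge2a^2\int_{2\ell}^{n\ell}(n\ell-t)\gamma(t)\,dt=a^2\sigma^2(n\ell)-O\Big(\frac{a^2T\sigma^2(\ell)}\ell\Big)=a^2\sigma^2(T)+o(D^2).$$
On the other hand, (4.4) and (5.4) give
$$\int_0^1\mathbb E_r\sum_{I,I'}H_{II'}\,dr=a^2\sigma^2(T)+o(D^2).$$
Using $|H-g|=H-g+2(g-H)_+$, we obtain
$$\int_0^1\mathbb E_r\sum_{I,I'}|H_{II'}-g_{II'}|\,dr=o(D^2).$$

The weights $\lambda_j$ are constant on groups. Hence $\sum_{j\ne l}\lambda_j\lambda_lG_{jl}$ differs from a deterministic number $V$ by $o(D^2)$ in $L^1(dr\,d\mathbb P_r)$. By (4.4), $V=\mathrm{Var}_1S-\mathrm{Var}_0S+o(D^2)=O(D^2)$. Equation (4.5) becomes
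$$\phi(r)=\phi(0)-\frac V{2D^2}\int_0^r\phi(z)\,dz+o(1),$$
uniformly in $r$. Gronwall's lemma gives $\phi(1)=\phi(0)e^{-V/(2D^2)}+o(1)$. With (5.6), this is (5.5). $\square$

### 5.3. Proof of Theorem 2.2

Write $\rho_u(t)=\mathrm{Cov}(\mathbb I(Q(0)>u),\mathbb I(Q(t)>u))$, and let $R=T^{1/8}$. By (4.3), replacing $Q$ with $Q_R$ causes errors smaller than any power of $1/T$ in all the quantities below.

If $K=\infty$, then Lemma 4.4 i) and (4.7) give $\int_0^t\rho_u\sim\frac12a^2(\sigma^2)'(t)$. Hence $\mathrm{Var}\,L_u(T)\sim a^2\sigma^2(T)$. If $K<\infty$, the same lemma shows that $\rho_u$ is integrable, so $\mathrm{Var}\,L_u(T)/T\to\varsigma^2(u)$.

We next show that, for $K\in(0,\infty]$,
$$\mathrm{Cov}(L_u(T),X(T))\sim a\,\sigma^2(T).\tag{5.8}$$
Fix $\delta\in(0,1/2)$. By (1.2), uniformly in $t\in[\delta T,(1-\delta)T]$ and $s\in(0,R]$,
$$\mathrm{Cov}\big(X(t+s)-X(t),X(T)\big)\sim\frac s2\big((\sigma^2)'(t)+(\sigma^2)'(T-t)\big).$$
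Lemma 4.3 i) and stationarity show that these values of $t$ contribute
$$(a+o(1))\big(\sigma^2((1-\delta)T)-\sigma^2(\delta T)\big)$$
to the covariance in (5.8). By the Cauchy–Schwarz inequality, the remaining values contribute $O(\sigma(\delta T)\sigma(T))$. Letting $\delta\to0$ proves (5.8).

Part i) follows by expanding the square, since $X(sT)/\sigma(T)\Rightarrow B_\alpha(s)$. In part ii), (5.8) and the Cauchy–Schwarz inequality give $\varsigma^2\ge Ka^2$. Letting $T\to\infty$ in Lemma 4.5 i) gives $\varsigma^2(u)\sim\kappa pv$.

For the convergence in ii), use blocks of length $T^{1/4}$ separated by gaps of length $R+t_0$, with $f=\mathbb I(\cdot>u)$. The omitted times contribute variance $o(T)$. The covariances between distinct blocks sum in modulus to at most $2T\int_R^\infty|\rho_u|+o(1)=o(T)$. By (4.6) the blocks may be replaced with independent ones. These are bounded by $T^{1/4}$ and have variance $(\varsigma^2+o(1))T^{1/4}$, so Lindeberg's theorem applies. $\square$

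### 5.4. Proof of Proposition 3.1

Uniqueness of the maximiser gives $\partial Q(0)/\partial c=-\tau$ a.s. By (4.3) we may take expectations. Self-similarity shows that $\mathbb EQ(0)$ is proportional to $c^{-\alpha/(2-\alpha)}$, so $\mathbb E\tau=\tau^*\mathbb EQ(0)$. Part i) now follows from Theorem 1.1 ii).

In ii), $p=T^{-y^{2-\alpha}+o(1)}$, while $v$ and $a/p$ are $T^{o(1)}$. So $N\to\infty$, and the ratio of the second term of $D^2(T)$ to the first is $T^{\alpha-1-y^{2-\alpha}+o(1)}$. Apply Theorem 2.1 iii). $\square$

## 6. Appendix

**Proof of Lemma 4.1.** First let $f$ be smooth with bounded derivatives. On each $I_j$ replace $X$ by a polygonal interpolation $X^{(k)}$ whose mesh tends to zero. Replace $Q_R(t)$ by
$$\frac1k\log\Big(\frac1R\int_0^R\exp\big(k(X^{(k)}(t+s)-X^{(k)}(t)-cs)\big)\,ds\Big).$$
Each $\xi_j$ is then a smooth function of finitely many increments inside $I_j$.

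For a centered Gaussian vector with covariance matrix $\Sigma(r)$, the derivative of $\mathbb EH$ in $r$ is $\frac12\sum_{x,y}\Sigma'_{xy}(r)\,\mathbb E\,\partial_x\partial_yH$. Apply this to $H=\xi_j\xi_l$ and to $H=e^{iS}$. Only pairs of coordinates from different blocks contribute, so only first derivatives of the $\xi_j$ occur.

The gradient of the smoothed maximum is the average of the functionals $X^{(k)}(t+s)-X^{(k)}(t)$ under a probability measure in $s$. This measure converges a.s. to the point mass at $\tau_R(t)$. By (1.1), the covariance pairing of the gradients of $\xi_j$ and $\xi_l$ therefore converges boundedly to $G_{jl}$. Dominated convergence gives (4.4) and (4.5).

Piecewise linear $f$ is reached by mollification, because $Q_R(0)$ has no atoms in $(0,\infty)$. All $G_{jl}$ have the sign of $\gamma$, which gives the remaining assertions for such $f$. These pass to indicators by bounded pointwise approximation. $\square$

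**Proof of Lemma 4.2.** Write $Y(s)=X(s)-cs$ and $M=\max_JY$.

*Localisation.* Let $g(s)=(u+cs)/\sigma(s)$. By (1.2), the function $s\mapsto g(us)\sigma(u)/u$ converges to $(1+cs)s^{-\alpha/2}$ together with two derivatives, locally uniformly on $(0,\infty)$. The limit has a unique nondegenerate minimum at $\tau^*$. By (4.1), the rescaled function is uniformly large near $0$ and $\infty$. This proves (2.1), and shows that $g\ge m(1+\varepsilon^2/C)$ off $J$.

By (4.2) and (4.3) we can fix $n$ so large that $Y$ exceeds $u$ on $[-u/n,u/n]\cup[nu,\infty)$ with probability at most $Ce^{-m^2}$. Cover $[u/n,nu]\setminus J$ by $O(u^d)$ intervals of length $u^{1-d}$ centred in that set. If $d$ is large, (4.2) shows that $Y$ oscillates by more than $\sigma(u)/m$ on a given interval with probability at most $Ce^{-m^2}$. At its centre $s$,
$$\mathbb P\{Y(s)>u-\sigma(u)/m\}\le\Psi(g(s)-C/m)\le Ce^{-m^2/2-(\log u)^2/C}.$$
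Since $p\ge\Psi(m)$, the event
$$\Omega_u=\{Y(s)>u\text{ for some }s\ge-u/n,\ s\notin J\}$$
has probability at most $p\omega$. In particular $\mathbb P\{M>u\}\sim p$.

*The hazard rate of $M$.* The function $\psi(y)=\Phi^{-1}(\mathbb P\{M\le y\})$ is concave. On $J$ we have $\sigma(s)=(1+O(\varepsilon))\sigma(t_u)$, and $\sup_JX/\sigma$ has bounded median by (4.2). Evaluation at $t_u$ and Borell's inequality give, for $x\ge-u/2$,
$$m+\frac{x-C\varepsilon|x|}{\sigma(t_u)}-C\le\psi(u+x)\le m+\frac x{\sigma(t_u)}.$$
Compare $\psi'$ with the chord over $[u/2,3u/4]$ and with the slope at infinity. This shows that $\psi'=(1+O(\varepsilon))/\sigma(t_u)$ on $[3u/4,\infty)$. The standard normal hazard rate at $z\ge0$ is $z+O(1)$. Hence the hazard rate of $M$ at $u+x$ is
$$\theta\,(1+O(\varepsilon))\Big(1+\frac x{u+ct_u}\Big)\qquad\text{for a.e. }x\ge-u/4.\tag{6.1}$$
Outside $\Omega_u$, the events $Q_R(0)>u$ and $M>u$ coincide, and on them $Q_R(0)=M$. Together with (6.1) and $\psi(u)=m+O(1)$, this proves i).

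*Two estimates.* Let $k_t(s)=\mathrm{Cov}(X(s),X(t))=\frac12(\sigma^2(t)+\sigma^2(s)-\sigma^2(s-t))$. By (1.2) and (2.1), for $s\in J$ and $|t|\le t_u/2$,
$$\theta^2k_t(s)=\tfrac12\theta^2\sigma^2(t)+\theta ct+O(e(t)),\qquad e(t):=\theta|t|\big(\varepsilon+|t|/u\big).\tag{6.2}$$
Uniformly in $|t|\le u$ we have
$$e(t)\le\big(o(1)+C(|t|/u)^{2-\beta}\big)\big(1+\theta^2\sigma^2(t)\big).\tag{6.3}$$
For $|t|\le1$ this follows from $|t|\le C\sigma(t)$. For $|t|\ge1$ put $z=|t|/u$. Then $\theta^2\sigma^2(t)\ge m^2z^\beta/C$ by (4.1), whereas
$$e(t)\le C(mz\log u+m^2z^2)=C\big((m^2z^\beta)^{1/\beta}\,m^{1-2/\beta}\log u+z^{2-\beta}m^2z^\beta\big).$$
Since $1<\beta<2$, this gives (6.3).

*Proof of ii).* Let $0<t\le\delta u$, with $\delta$ small. Outside $\Omega_u$, the event $\{Q(0)>u,Q(t)>u\}$ implies $M>u$ and $M-Y(t)>u$. Put $x=\frac\theta2\min_Jk_t\ge0$. By the Cameron–Martin formula and (6.1), the probability of these two inequalities is at most
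$$\begin{aligned}\mathbb E\big\{e^{\theta(M-u-Y(t))/2}\,\mathbb I(M>u)\big\}&\le e^{\theta ct/2+\theta^2\sigma^2(t)/8}\,\mathbb E\big\{e^{\theta(M-x-u)/2}\,\mathbb I(M>u+x)\big\}\\&\le3p\exp\Big(\frac{\theta ct}2+\frac{\theta^2\sigma^2(t)}8-(1-C\varepsilon)\theta x\Big).\end{aligned}$$
By (6.2) and (6.3), this is at most $Cpe^{-\theta^2\sigma^2(t)/10}$ when $\delta$ is small and $u$ is large. By (4.1), $\theta^2\sigma^2(vs)\ge s^{\beta_0}/C$ for $s\ge1$.

Now let $t\ge\delta u$ and $s,s'\in J$. The correlation of $X(s)$ and $X(t+s')-X(t)$ is at most some $\bar r<1$. For bounded $t/u$ this follows from convergence to the correlations of fBm. For large $t/u$ it follows from (1.1), (1.2) and (4.1).

Outside $\Omega_u$ and its shift by $t$, a double exceedance forces the sum of the two standardised variables to exceed $2m$ for some $s,s'\in J$. By Borell's inequality, this has probability at most
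$$\exp\Big(-(1+o(1))\frac{m^2}{1+\bar r}\Big)\le p\omega.$$

*Proof of iii).* Fix finitely many real $s_j,\lambda_j$ and $y\ge0$. By the Cameron–Martin formula and (6.2),
$$\mathbb E\Big\{e^{-\theta\sum\lambda_jY(vs_j)}\,\mathbb I(M>u+y/\theta)\Big\}=\exp\Big(\theta cv\sum\lambda_js_j+\tfrac12\mathrm{Var}\Big(\theta\sum\lambda_jX(vs_j)\Big)\Big)P,$$
where $P$ lies between two probabilities $\mathbb P\{M>u+x\}$ with
$$\theta x=y+\sum\lambda_j\big(\tfrac12\theta^2\sigma^2(vs_j)+\theta cvs_j\big)+o(1).$$
Here we used $e(vs_j)\to0$, which follows from (6.3). Since $|x|=O(v+1/\theta)$, we also have $e(x)\to0$. So (6.1) gives $P\sim pe^{-\theta x}$. After division by $p$, the expectation above converges to
$$e^{-y}\,\mathbb E\exp\Big(\sum\lambda_jW(s_j)\Big).$$
Thus, given $M>u$, the pair $(\theta(M-u),-\theta Y(v\,\cdot))$ converges to $(\mathcal E,W)$ in finite-dimensional distributions. Finally, $Q(vs_j)=M-Y(vs_j)$ on $\{M>u\}\setminus\Omega_u$. $\square$

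**Proof of Lemma 4.3.** Let $A$ be the set of input paths with $Q_{R'}(0)>y$, where $R'\le R$. Put $h(s)=\mathrm{Cov}(X(s),Z_R)$. By the Cameron–Martin formula, $\mathbb E\{Z_R\mathbb I_A\}$ is the derivative of $\mathbb P\{X+\delta h\in A\}$ at $\delta=0$. The set $A$ is increasing, and $h(s)=(1+o(1))s$ on $[0,R]$. Comparing the shift with a change of $c$ gives
$$\mathbb E\{Z_R\mathbb I_A\}=-(1+o(1))\,\partial_c^{\pm}\,\mathbb P\{Q_{R'}(0)>y\}\tag{6.4}$$
for either one-sided derivative, uniformly in $y$ and $R'$.

It therefore suffices to prove i) for one family $Z_R$. Take
$$Z_R=\frac{X(R^2)-X(-R^2)}{(\sigma^2)'(R^2)},\qquad h(s)=\frac{\sigma^2(R^2+s)-\sigma^2(R^2-s)}{2(\sigma^2)'(R^2)}.\tag{6.5}$$
By (1.2), $h(s)=(1+O(1/R))s$ on $[0,R]$, and $\mathrm{Var}Z_R\le R^4$ for large $R$. Expanding the Cameron–Martin density in $L^2$ gives, for $|\delta|\le R^{-2}$,
$$\big|\mathbb P\{X+\delta h\in A\}-\mathbb P\{X\in A\}-\delta\,\mathbb E\{Z_R\mathbb I_A\}\big|\le\delta^2R^4.$$
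Take $R'=R$, $y=u$ and $\delta=\pm R^{-5}$, and display the dependence of $p$ on $c$. Monotonicity of $A$ and (4.3) yield
$$\frac{p(u;c-\delta)-p(u;c)}\delta=\big(1+O(1/R)\big)\,\mathbb E\{Z_R\mathbb I_A\}+O(1/R).$$
For each sign of $\delta$, the left side converges to minus a one-sided derivative, which is finite. So the two derivatives agree and i) holds.

The concave function $c\mapsto\Phi^{-1}(1-p(u;c))$ is finite and tends to infinity. Its derivative is therefore positive, so $a(u)>0$.

For ii), let $\psi(c')=\Phi^{-1}(\mathbb P\{Q_{R'}(0)\le y\})$, computed at service rate $c'$. We now allow $R'=\infty$. For fixed $c'$ near $c$,
$$\psi(c')/m\to(c'/c)^{\alpha/2},$$
uniformly in $y$ and $R'$. The lower bound comes from Lemma 4.2 i) at rate $c'$, and the upper bound from the single time $\tau^*uc/c'$.

By concavity, the one-sided derivatives of $\psi/m$ at $c$ converge to $\alpha/(2c)$. The normal density at $\psi(c)$ is asymptotic to $m\,\mathbb P\{Q_{R'}(0)>y\}\sim mp$. Together with (6.4), this proves ii). The last equivalence follows from $ct_u/(u+ct_u)\to\alpha/2$. $\square$

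**Proof of Lemma 4.4.** Put $R=t^\eta$. Consider two sets of paths $A_j=\{Q_{R_j}(0)>u_j\}$ with $R_j\le R$, and denote their probabilities by $P_j$. Let $Z=Z_R$ and $h$ be as in (6.5). Write
$$X=h\,Z/\mathrm{Var}Z+X^\perp,$$
where $X^\perp$ is independent of $Z$.

Form two copies of $X$ by taking independent copies of $X^\perp$ and copies of $Z$ with correlation $z=\vartheta\,\mathrm{Var}Z$. Their cross-covariance is $\vartheta h(s)h(s')$. Let $\mathcal C(\vartheta)$ be the covariance of the indicators of $A_1$ and $A_2$ evaluated at these two copies. Let $g_{j,n}$ be the Hermite coefficients of $\mathbb P\{A_j\mid Z\}$ as a function of the standardised $Z$. Mehler's formula gives
$$\mathcal C(\vartheta)=\sum_{n\ge1}z^ng_{1,n}g_{2,n}.$$
Put $\Lambda=\max(1,\log(1/P_1),\log(1/P_2))$. By Nelson's inequality,
$$\sum_n\Lambda^{-n}g_{j,n}^2\le P_j^{2/(1+1/\Lambda)}\le e^2P_j^2.$$
So, whenever $|\vartheta|R^4\Lambda\le1$,
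$$\big|\mathcal C(\vartheta)-\vartheta\,\mathbb E\{Z\mathbb I_{A_1}\}\,\mathbb E\{Z\mathbb I_{A_2}\}\big|\le e^2\vartheta^2R^8\Lambda^2P_1P_2.\tag{6.6}$$

Now consider the actual pair $X(s)$ and $X(t+s')-X(t)$, $s,s'\in[0,R]$. By (1.1) and monotonicity of $\gamma$, its cross-covariance lies between two kernels $\vartheta h(s)h(s')$ with $\vartheta=(1+O(1/R))\gamma(t\pm R)$. Slepian's inequality and continuity therefore show that
$$\mathrm{Cov}\big(\mathbb I(Q_{R_1}(0)>u_1),\mathbb I(Q_{R_2}(t)>u_2)\big)=\mathcal C(\vartheta)$$
for some $\vartheta=(1+O(1/R))\gamma(t^*)$. Note that $|\vartheta|\le Ct^{\beta-2}=CR^{-10}$.

For i), take $R_1=R_2=R$. Then $\Lambda$ is bounded, and the right side of (6.6) is $o(|\vartheta|)$. Lemma 4.3 i) identifies the main term, and (4.3) removes the truncation.

For ii), it is enough by bilinearity to treat indicators. Choose $k$ with $k\eta(2-\beta)\ge3$, so that $R\ge u^3$. By (4.3), shortening the windows of $F_1$ and $F_2$ to length at most $R$ changes the covariance by
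$$O(e^{-R^{2-\beta}/C})=O(p^2t^{-2}).$$
Here $P_j\sim p$ and $\Lambda\le m^2\le R$. So (6.6) applies, and its right side is $O(\vartheta^2R^8a^2)=o(|\vartheta|a^2)$. Lemma 4.3 ii) gives the main term. Finally, $a^2|\vartheta|\le Cm^4p^2R^{-10}=O(p^2)$. $\square$

**Proof of Lemma 4.5.** *Part i).* Every admissible $F$ satisfies $0\le F(0)\le\mathbb I(Q(0)>u)$ and $\mathbb EF(0)\sim p$. By Lemma 4.2 iii),
$$\mathbb E\{F_1(0)F_2(vs)\}/p\to\mathbb P\{\mathcal E+W(s)>0\}.$$
Lemma 4.2 ii) supplies a dominating function, apart from a term whose integral over $[0,u^k/v]$ tends to zero. Also $p^2u^k+a^2u^k=o(pv)$. Hence, uniformly in $u\le t\le u^k$,
$$\int_0^t\mathrm{Cov}(F_1(0),F_2(s))\,ds\sim\int_0^t|\mathrm{Cov}(F_1(0),F_2(s))|\,ds\sim\tfrac12\big(\kappa pv+a^2(\sigma^2)'(t)\big).\tag{6.7}$$

Lemma 4.4 ii) extends (6.7) to all $t\ge u$. If $K<\infty$, the range $s>u^k$ contributes $O(a^2)=o(pv)$, and $a^2(\sigma^2)'(t)$ is negligible too. If $K=\infty$, we use (4.7) with $x=u^k$.

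Now integrate (6.7) over $t\in[u,T]$ and add the same expression with $F_1$ and $F_2$ interchanged. The range $t\le u$ contributes only $O(pvu)$. This gives the first assertion. The second follows from (6.7) and (1.2).

*Part ii).* The size-biased law is the law of $L_u(T)/v$ given $Q(U)>u$, where $U$ is independent and uniform on $[0,T]$. Fix $n$. The interval $[U-nv,U+nv]$ lies in $[0,T]$ with probability tending to one.

By Lemma 4.2 iii), all conditional moments of the bounded variable $\int_{-n}^n\mathbb I(Q(U+vs)>u)\,ds$ converge to those of $\int_{-n}^n\mathbb I(\mathcal E+W(s)>0)\,ds$. So it converges in law, and its mean converges.

By Lemma 4.2 ii) for $t\le u^k$ and Lemma 4.4 ii) for $t>u^k$, the remaining sojourn has conditional mean at most
$$\frac2{pv}\int_{nv}^T\mathbb P\{Q(0)>u,Q(t)>u\}\,dt\le C\int_n^\infty e^{-s^{\beta_0}/C}ds+\frac{Cu^k\omega}v+CN.$$
Let $u\to\infty$ and then $n\to\infty$. $\square$
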